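\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\sh}{\mathbin{\#}}

\title{Geometric means of matrices and fixed points without completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no finite formula made of products and real powers gives a
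symmetric geometric mean of $n\geq 3$ positive definite matrices of all
sizes. In particular, such a mean is never a finite composition of weighted
means of two matrices. For $n=3$ this answers a question of Poloni. More
precisely, the symmetries of a formula that depends on all its variables form
a $2$-group, and every Sylow $2$-subgroup of $S_n$ occurs. We then determine
what remains of the Bruhat--Tits fixed point theorem without completeness. A
family of subgroups of a group is the family of subgroups fixing a point in
some action on a CAT(0) space if and only if it is closed under overgroups of
index two. Thus every group without involutions acts freely on a bounded
CAT(0) space.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\PP_d$ be the set of real symmetric positive definite $d\times d$
matrices, and for $A,B\in\PP_d$ and $t\in\R$ put
$$A\sh_t B=A(A^{-1}B)^t,\qquad A\sh B=A\sh_{1/2}B .$$
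The geometric mean $A\sh B$ is given by a finite formula, and it is symmetric
in $A$ and $B$. In this paper we find which symmetries a formula made of
products and real powers can have. The answer is that symmetries of odd order
never appear, apart from permutations of variables on which the formula does
not depend. So a symmetric mean of three matrices cannot be reached from means
of two matrices in finitely many steps. Since $t\mapsto A\sh_tB$ is a geodesic
in a space of non-positive curvature, the same result produces CAT(0) spaces
on which finite groups act without fixed points. Our proof moves the problem
into a free pro-$p$ group, where taking a power amounts to extending a
centralizer. It relies on a theorem of Jaikin-Zapirain \cite{J}.

\subsection{Geometric means}

Ando, Li and Mathias \cite{ALM} listed ten axioms for a {\em geometric mean}
$\Lambda(A_1,\ldots,A_n)$. We need only two of them:
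\begin{itemize}
\item $\Lambda(A_1,\ldots,A_n)=(A_1\cdots A_n)^{1/n}$ if the $A_i$ commute;
\item $\Lambda$ is invariant under all permutations of its arguments.
\end{itemize}
The geometric means of \cite{ALM} and \cite{BMP} are limits of iterations,
and the Karcher mean \cite{Mo}, \cite{BhH} is the solution of a minimization
problem. Explicit means become available if one gives up symmetry, see for
example \cite{Ha}. Two finite candidates,
\begin{equation}\label{eq:attempts}
(A\sh B)\sh(C\sh D)\qquad\text{and}\qquad (A^{4/3}\sh B^{4/3})\sh C^{2/3},
\end{equation}
were tested in \cite{ALM}, and neither is symmetric.

Poloni \cite[Section 1]{P} asked whether a geometric mean of $n$ matrices can
be composed from means of fewer matrices without a limit process. He
constructed a mean of four matrices from $\sh$ and a mean of three. His
negative results concern only {\em reductive} symmetries, those that follow
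formally from the symmetries of the constituents. They do not exclude a
composition that is symmetric because of some less obvious matrix identity.

The constituents in \cite{P} are {\em quasi-means}. Among other things, they
are invariant under congruence and reduce to monomials on commuting matrices.
These two properties force a quasi-mean $Q$ of two matrices to be
$$Q(A,B)=A^{1/2}Q(I,A^{-1/2}BA^{-1/2})A^{1/2}=A\sh_tB$$
for some $t$. Hence for $n=3$ the question is about compositions of the
operations $\sh_t$.

\subsection{Fixed points in CAT(0) spaces}

By a CAT(0) space we mean a non-empty geodesic space, {\em not necessarily
complete}, in which
\begin{equation}\label{eq:CN}
\delta(z,m)^2\leq \tfrac12\delta(z,x)^2+\tfrac12\delta(z,y)^2
-\tfrac14\delta(x,y)^2
\end{equation}
whenever $m$ is a midpoint of $x$ and $y$. This is equivalent to the
definition by comparison triangles \cite[II.1.9]{BH}. It suffices to check
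(\ref{eq:CN}) for one midpoint $m$ of each pair: taking for $z$ another
midpoint gives $z=m$. All actions on metric spaces are by isometries. The
following theorem goes back to Cartan and to Bruhat and Tits.

\medskip
\noindent{\bf Theorem A} \cite[II.2.8]{BH}. {\it A finite group acting on a
complete CAT(0) space fixes a point.}

\medskip
Completeness is not needed for trees, nor for $\R$-buildings \cite{St}. It is
also not needed for finite $2$-groups, by the following elementary
observation. If a subgroup $L_0$ of index two in $L$ fixes a point $y$, then
the orbit $Ly$ has at most two points, and $L$ fixes their midpoint. We will
see that for general CAT(0) spaces nothing more is true.

\subsection{Extensions of centralizers}

Groups with exponents in a ring were introduced by Lyndon \cite{L}, and groups
with rational exponents were studied by Baumslag \cite{B}. Myasnikov and
Remeslennikov \cite{MR} showed that the free objects are built from a free
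group by repeated amalgams $H*_AB$, where $A$ is a centralizer in $H$ and $B$
is abelian. Hillar, Levine and Rhea \cite{HLR} used groups with rational
exponents to show that certain word equations, which can be solved in
positive definite matrices, have no solution by radicals. We follow these
ideas, but work inside a free pro-$p$ group.

Let $F$ be the free group on $x_1,\ldots,x_n$, let $p$ be a prime, and let
$\FF$ be the pro-$p$ completion of $F$. We call a subgroup $H\leq\FF$ a
{\em tower} if there is a chain
$$F=H_0\leq H_1\leq\ldots\leq H_m=H,\qquad H_{i+1}=\langle H_i,B_i\rangle ,$$
where each $B_i$ is a finitely generated abelian subgroup of $\FF$ and
$A_i=H_i\cap B_i$ is a maximal abelian subgroup of $H_i$. Subgroups are
generated in the abstract sense, without taking closures.

\medskip
\noindent{\bf Theorem B} (Jaikin-Zapirain \cite{J}). {\it For every such chain
the canonical maps $H_i*_{A_i}B_i\to H_{i+1}$ are isomorphisms.}

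\medskip
This is the embedding theorem from which it is deduced in \cite{J} that free
$\Q$-groups are residually torsion-free nilpotent.

We also use two classical facts \cite[I.1.5 and I.4.2]{Se1}. Closed subgroups
of $\FF$ are free pro-$p$ groups. The map $x_i\mapsto 1+y_i$ extends to a
continuous embedding of $\FF$ into the group of units of the ring
$\Z_p\ser{y_1,\ldots,y_n}$ of non-commutative power series. We identify $\FF$
with its image. Then for $u\in\FF$ and $\alpha\in\Z_p$
\begin{equation}\label{eq:binom}
u^\alpha=\sum_{k\geq0}\binom{\alpha}{k}(u-1)^k .
\end{equation}
The group $S_n$ acts on $\FF$ and on power series by permuting the letters.

\subsection{Main results and the plan of the proof}

A {\em formula} is an expression obtained from variables by taking products
and powers with real exponents. Examples are the expressions
(\ref{eq:attempts}) and all compositions of the operations $\sh_t$. A formula
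$M$ can be evaluated on all tuples of $d\times d$ matrices that are close
enough to $(I,\ldots,I)$. We write $M_d$ for the germ of the resulting
function on $\PP_d^n$ at this point, and $\Sym(M_d)\leq S_n$ for the group of
permutations of the variables that preserve $M_d$. Precise definitions are in
Section \ref{sec:formulas}.

\medskip
\noindent{\bf Theorem C.} {\it For all $n$ and $N$ there is $d_0$ with the
following property. If $M$ is a formula of length at most $N$ in $n$
variables, $d\geq d_0$, and $M_d$ depends on every variable, then $\Sym(M_d)$
is a $2$-group.

Conversely, let $P$ be a Sylow $2$-subgroup of $S_n$. There is a composition
$M$ of operations $\sh_t$, $0\leq t\leq1$, that equals $(A_1\cdots A_n)^{1/n}$
on commuting matrices and has $\Sym(M_d)=P$ for all large $d$.}

\medskip
A geometric mean depends on every variable, and $S_n$ is not a $2$-group for
$n\geq3$. So we obtain the following.

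\begin{cor}\label{cor:mean}
Let $n\geq3$. For every $N$ and all sufficiently large $d$, no formula of
length at most $N$ gives a geometric mean of $n$ matrices of size $d$. In
particular, no finite composition of weighted means of two matrices is a
geometric mean in all sizes.
\end{cor}

The exponents are allowed to depend on $d$, and the statement for Hermitian
matrices follows by restriction to real ones. Corollary \ref{cor:mean} answers
Poloni's question for $n=3$, a composition being understood as one whose
length does not grow with the size of the matrices. Two related problems are
not settled here. We do not exclude a long formula that works in one fixed
size only. For $n\geq5$ we do not treat compositions that use means of three
or more matrices.

A {\em family} of subgroups of a group $G$ is a non-empty collection closed
under conjugation and under passing to subgroups.

\medskip
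\noindent{\bf Theorem D.} {\it For a family $\mathcal F$ of subgroups of an
arbitrary group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ acts on a CAT(0) space so that $\mathcal F$ is the set of subgroups
that fix a point;
\item $G$ has such an action on a bounded CAT(0) space;
\item if $L_0\in\mathcal F$ has index two in $L\leq G$, then $L\in\mathcal F$.
\end{enumerate}}

Taking for $\mathcal F$ the family of finite $2$-subgroups, we get the
following.

\begin{cor}\label{cor:free}
A finite group fixes a point in every action on a CAT(0) space if and only if
it is a $2$-group. A group acts freely on some CAT(0) space if and only if it
has no element of order two.
\end{cor}

Both theorems come from a statement about $\FF$, which is proved in Section
\ref{sec:fixed}.

\medskip
\noindent{\bf Theorem E.} {\it Let $K$ be a subfield of $\Q_p$ that is
isomorphic to a subfield of $\R$. Let $E$ be the smallest subgroup of $\FF$
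that contains $F$ and is closed under powers with exponents in $K\cap\Z_p$.
If $g\in E$ is fixed by a permutation $\sigma\in S_n$ of odd prime order,
then the series $g$ involves only the letters $y_i$ with $\sigma(i)=i$.}

\medskip
In Section \ref{sec:sym} we deduce Theorem C by embedding the field generated
by the exponents into some $\Q_p$. In Section \ref{sec:cat} we put a CAT(0)
metric on the set of compositions of weighted means and prove Theorem D.

\section{Formulas and their series}\label{sec:formulas}

\begin{definition}
The symbols $1,x_1,\ldots,x_n$ are {\em formulas}. If $M$ and $M'$ are
formulas and $\alpha\in\R$, then $(MM')$ and $(M)^\alpha$ are formulas. The
{\em length} of a formula is the number of its distinct subformulas. Its
{\em shape} is obtained by replacing the exponents by distinct indeterminates.
\end{definition}

There are finitely many shapes of formulas of a given length in $n$ variables.
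For $\sigma\in S_n$, the formula $\sigma M$ is obtained from $M$ by replacing
each $x_i$ by $x_{\sigma(i)}$.

We evaluate formulas on matrices near $I$ by means of the series
(\ref{eq:binom}). This gives the principal power, so for compositions of the
operations $\sh_t$ we get their usual values. Each formula defines an analytic
function near $(I,\ldots,I)$. Neither its values nor the intermediate values
have to be symmetric matrices.

The same series (\ref{eq:binom}) defines $u^\alpha$ for every power series $u$
with constant term $1$ over a field of characteristic zero and every $\alpha$
in that field.

\begin{definition}
The {\em series} $\mu(M)\in\R\ser{y_1,\ldots,y_n}$ of a formula $M$ is its
value at $x_i=1+y_i$. The homogeneous component of degree $k$ of $\mu(M)$ is
denoted by $\mu_k(M)$.
\end{definition}

Induction on the length shows that $\mu(\sigma M)=\sigma\mu(M)$. It also shows
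that each coefficient of $\mu(M)$ is a polynomial over $\Q$ in the exponents
of $M$, and that this polynomial depends only on the shape of $M$ and on the
monomial.

\begin{lemma}\label{le:germs}
Let $M$ and $M'$ be formulas. If $\mu(M)=\mu(M')$, then $M_d=M'_d$ for all
$d$. If $M_d=M'_d$, then $\mu_k(M)=\mu_k(M')$ for all $k<d$.
\end{lemma}

\begin{proof}
By induction on the length, the Taylor series of $M(I+Y_1,\ldots,I+Y_n)$ at
$Y=0$ is $\sum_k\mu_k(M)(Y_1,\ldots,Y_n)$. This gives the first statement.

Suppose that $M_d=M'_d$ and $k<d$. Then $f=\mu_k(M)-\mu_k(M')$ vanishes on all
tuples of real symmetric $d\times d$ matrices. Fix a monomial
$y_{i_1}\cdots y_{i_k}$. Number the rows and columns from $0$ to $d-1$, let
$e_{a,b}$ be the matrix units, and put
$$Y_i=\sum_{j\,:\,i_j=i}(e_{j-1,j}+e_{j,j-1}).$$
The only walk of length $k$ from $0$ to $k$ with steps $\pm1$ is
$0,1,\ldots,k$. So the $(0,k)$ entry of $Y_{l_1}\cdots Y_{l_k}$ is $1$ if
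$(l_1,\ldots,l_k)=(i_1,\ldots,i_k)$, and $0$ otherwise. Hence the coefficient
of $y_{i_1}\cdots y_{i_k}$ in $f$ is the $(0,k)$ entry of $f(Y)=0$.
\end{proof}

\begin{lemma}\label{le:uniform}
For all $n$ and $N$ there is $d_0$ such that for every formula $M$ of length
at most $N$ in $n$ variables, every $d\geq d_0$ and every
$\sigma\in\Sym(M_d)$ we have $\sigma\mu(M)=\mu(M)$.
\end{lemma}

\begin{proof}
There are finitely many shapes and permutations, so we may fix the shape of
$M$ and the permutation $\sigma$. The coefficients of $\mu(\sigma M)-\mu(M)$
are polynomials in the exponents. By the Hilbert basis theorem, the ideal that
they generate is already generated by the coefficients of the monomials of
degree less than some $d_0$. If $d\geq d_0$ and $\sigma\in\Sym(M_d)$, these
generators vanish at the exponents of $M$ by Lemma \ref{le:germs}. Then all
the coefficients vanish.
\end{proof}

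\section{Fixed elements in extensions of centralizers}\label{sec:fixed}

In this section we prove Theorem E. We fix $K$, $E$ and $\sigma$ as in its
statement and denote the order of $\sigma$ by $q$. The group $E$ is
$\sigma$-invariant, and by (\ref{eq:binom}) all coefficients of its elements
lie in $K$. Let $\FF_0$ be the subgroup of $\FF$ consisting of the series that
involve only the letters fixed by $\sigma$. All elements of $\FF_0$ are fixed
by $\sigma$.

The idea is to reach a given element of $E$ through $\sigma$-invariant towers.
At each step $\sigma$ acts on a Bass--Serre tree, and a new fixed element
yields an invariant centralizer. An involution could invert such a
centralizer, and this is how the symmetry of $x_1(x_1^{-1}x_2)^{1/2}$ arises.
A permutation of odd order has to fix it pointwise.

For $1\neq u\in\FF$ let $Z(u)$ be the centralizer of $u$ in $\FF$, and let
$\lead(u)$ be the non-zero homogeneous component of lowest degree of $u-1$.
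For $h\in\FF$ and $0\neq\alpha\in\Z_p$ we have
\begin{equation}\label{eq:lead}
\begin{gathered}
\lead(huh^{-1})=\lead(u),\qquad \lead(u^\alpha)=\alpha\lead(u),\\
\lead(\sigma(u))=\sigma\lead(u).
\end{gathered}
\end{equation}
The first lemma is standard.

\begin{lemma}\label{le:centr}
Let $1\neq u\in\FF$.
\begin{enumerate}
\item[(1)] $Z(u)\cong\Z_p$, and $Z(v)=Z(u)$ for every $1\neq v\in Z(u)$.
\item[(2)] $Z(u)$ is its own normalizer in $\FF$.
\item[(3)] If $u\in\FF_0$, then $Z(u)\leq\FF_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in Z(u)$. The closed subgroup generated by $u$ and $z$ is an abelian
free pro-$p$ group, so it is isomorphic to $\Z_p$. Hence $z^m=u^\beta$ for
some integer $m\geq1$ and some $\beta\in\Z_p$. Therefore $z=u^{\beta/m}$ in
$\Q_p\ser{y_1,\ldots,y_n}$. This proves (3) and shows that $Z(u)$ is abelian.
Being closed and non-trivial, it is isomorphic to $\Z_p$. If
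$1\neq v\in Z(u)$, then $Z(u)\leq Z(v)$ because $Z(u)$ is abelian, and the
opposite inclusion holds by symmetry. This proves (1).

If $h$ normalizes $Z(u)$, then $huh^{-1}=u^\varepsilon$ with
$\varepsilon\in\Z_p^\times$. By (\ref{eq:lead}) we have $\varepsilon=1$, which
proves (2).
\end{proof}

The next lemma is the only place where we use that $q$ is odd and that $K$
embeds into $\R$.

\begin{lemma}\label{le:odd}
Let $1\neq u\in E$ and $h\in\FF$. If $\sigma(Z(u))=hZ(u)h^{-1}$, then
$\sigma(z)=hzh^{-1}$ for all $z\in Z(u)$.
\end{lemma}

\begin{proof}
The map $z\mapsto h^{-1}\sigma(z)h$ is a continuous automorphism of
$Z(u)\cong\Z_p$. So it has the form $z\mapsto z^\varepsilon$ with
$\varepsilon\in\Z_p^\times$. By (\ref{eq:lead}),
$$\sigma\lead(u)=\varepsilon\lead(u).$$
The non-zero polynomial $\lead(u)$ has coefficients in $K$, so
$\varepsilon\in K$. Since $\sigma^q=1$, we have $\varepsilon^q=1$. A subfield
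of $\R$ has no non-trivial roots of unity of odd order. Hence $\varepsilon=1$.
\end{proof}

\begin{definition}
A subgroup $H\leq E$ is {\em admissible} if
\begin{enumerate}
\item[(a)] $H$ is a tower and $\sigma(H)=H$;
\item[(b)] all abelian subgroups of $H$ are finitely generated;
\item[(c)] every element of $H$ fixed by $\sigma$ lies in $\FF_0$.
\end{enumerate}
\end{definition}

The group $F$ is admissible. Indeed, $\sigma$ takes reduced words to reduced
words, so a fixed reduced word consists of fixed letters.

\begin{prop}\label{pr:step}
Let $H$ be admissible, $u\in H$ and $\alpha\in K\cap\Z_p$. Then some
admissible subgroup contains $H$ and $u^\alpha$.
\end{prop}

\begin{proof}
We may assume that $u\neq1$. Put
$$Z=Z(u),\qquad A=H\cap Z,\qquad B=\langle A,u^\alpha\rangle\leq Z\cap E .$$
By (b), the abelian group $B$ is finitely generated. Denote the images of $Z$,
$A$, $B$ under $\sigma^i$ by $Z_i$, $A_i$, $B_i$. Then
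$A_i=H\cap Z_i=H\cap B_i$.

\smallskip
{\em Step 1. The group $H'$.} The permutation $\sigma$ acts on the set of
conjugacy classes of subgroups of $H$. Since $q$ is prime, the orbit of the
class of $A$ has length $r=q$ or $r=1$. In either case
$A_0,\ldots,A_{r-1}$ are pairwise non-conjugate in $H$.

If $r=q$, put $h=1$. If $r=1$, choose $h\in H$ with $\sigma(A)=hAh^{-1}$. In
this case $\sigma(Z)=hZh^{-1}$ by Lemma \ref{le:centr}(1), and so
$\sigma(B)=hBh^{-1}$ by Lemma \ref{le:odd}. From now on we use only the
indices $0,\ldots,r-1$, and $i+1$ is taken modulo $r$. In both cases
\begin{equation}\label{eq:twist}
\sigma(B_i)=hB_{i+1}h^{-1},\qquad \sigma(A_i)=hA_{i+1}h^{-1}.
\end{equation}
Hence the subgroup
$$H'=\langle H,B_0,\ldots,B_{r-1}\rangle\leq E$$
is $\sigma$-invariant. It contains $H$ and $u^\alpha$, and we will show that
it is admissible.

We need the following property:
\begin{equation}\label{eq:maln}
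\text{if $g\in H$ and $gA_ig^{-1}\cap A_j\neq1$, then $i=j$ and $g\in A_i$.}
\end{equation}
Indeed, in this situation $gZ_ig^{-1}=Z_j$ by Lemma \ref{le:centr}(1).
Intersecting with $H$ we get $gA_ig^{-1}=A_j$, so $i=j$. Then
$g\in H\cap Z_i=A_i$ by Lemma \ref{le:centr}(2).

\smallskip
{\em Step 2. Property (a).} For $0\leq k\leq r$ put
$H^{(k)}=\langle H,B_0,\ldots,B_{k-1}\rangle$. We prove by induction on $k$
that $H^{(k)}$ is a tower, and that it is the fundamental group of the star of
groups with central vertex group $H$, edge groups $A_i$ and outer vertex
groups $B_i$, $i<k$. This is clear for $k=0$.

Suppose that it holds for some $k<r$. Consider the Bass--Serre tree of this
star of groups \cite{Se2} and its base vertex $o$, whose stabilizer is $H$.
The stabilizers of the edges at $o$ are the groups $gA_ig^{-1}$ with $g\in H$
and $i<k$. By (\ref{eq:maln}), an element $1\neq a\in A_k$ fixes none of these
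edges, so $o$ is its only fixed vertex. Therefore the centralizer of $a$ in
$H^{(k)}$ fixes $o$, that is,
$$H^{(k)}\cap Z_k=H\cap Z_k=A_k .$$
It follows that $A_k$ is a maximal abelian subgroup of $H^{(k)}$ and that
$H^{(k)}\cap B_k=A_k$. So $H^{(k+1)}$ is a tower, and
$H^{(k+1)}=H^{(k)}*_{A_k}B_k$ by Theorem B. This completes the induction and
proves (a) for $H'=H^{(r)}$.

Let $T$ be the Bass--Serre tree of $H'$. Its vertices are the cosets $gH$ and
$gB_i$, and the edge $gA_i$ joins $gH$ to $gB_i$. Here $g\in H'$ and
$0\leq i<r$. As before, $o$ is the vertex $H$.

\smallskip
{\em Step 3. Property (b).} By (\ref{eq:maln}), a non-trivial element of $H'$
fixes at most one edge at each vertex $gH$. Every path of length three has
such a vertex in its interior. So the fixed subtree of a non-trivial element
has diameter at most two.

Let $C\leq H'$ be abelian and $1\neq c\in C$. If $c$ fixes a vertex, then $C$
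preserves the bounded fixed subtree of $c$, and hence fixes a vertex. So $C$
is conjugate into $H$ or into some $B_i$, and it is finitely generated.
Otherwise $C$ acts by translations on the axis of $c$. The image of this
action is cyclic and its kernel lies in a conjugate of some $A_i$. Again $C$
is finitely generated.

\smallskip
{\em Step 4. Property (c).} Define a map $s:T\to T$ by
$$s(gH)=\sigma(g)H,\quad s(gB_i)=\sigma(g)hB_{i+1},\quad
s(gA_i)=\sigma(g)hA_{i+1}.$$
By (\ref{eq:twist}) it is well defined and bijective, and it preserves
incidence because $h\in H$. It fixes $o$, and $s(gv)=\sigma(g)s(v)$ for all
$g\in H'$ and all vertices $v$. In particular,
$\Stab(s(v))=\sigma(\Stab(v))$.

Let $g\in H'$ be fixed by $\sigma$. We show that $g\in\FF_0$ by induction on
the distance from $o$ to $go$. If $go=o$, then $g\in H$ and we use (c) for
$H$. Otherwise let $o,v,o'$ be the first three vertices of the geodesic from
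$o$ to $go$. The automorphism $s$ fixes $o$ and $go$, so it fixes $v$. Hence
the abelian group $B'=\Stab(v)$ is $\sigma$-invariant.

Choose a non-trivial element $a$ of the edge group $H\cap B'$. Then
$B'\leq Z(a)$ and $\sigma(a)\in B'$. By Lemma \ref{le:centr}(1),
$$\sigma(Z(a))=Z(\sigma(a))=Z(a).$$
Lemma \ref{le:odd} now gives $\sigma(a)=a$. So $a\in\FF_0$ by (c) for $H$, and
$B'\leq\FF_0$ by Lemma \ref{le:centr}(3).

The group $B'$ is transitive on the edges at $v$, so $o'=bo$ for some
$b\in B'$. The element $b^{-1}g$ is fixed by $\sigma$. The distance from $o$
to $b^{-1}go$ equals the distance from $o'$ to $go$, which is smaller by two
than the distance from $o$ to $go$. By induction $b^{-1}g\in\FF_0$, and hence
$g\in\FF_0$.
\end{proof}

\begin{proof}[Proof of Theorem E]
The element $g$ is obtained from $x_1,\ldots,x_n$ by a finite sequence of
products and of powers with exponents in $K\cap\Z_p$. Start with $F$ and apply
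Proposition \ref{pr:step} to each power in turn. We get an admissible subgroup
that contains $g$. By (c), $g\in\FF_0$.
\end{proof}

\section{Symmetries of formulas}\label{sec:sym}

To pass from real to $p$-adic exponents we use a device familiar from the
Skolem--Mahler--Lech theorem, in the following form.

\begin{theorem}[Cassels \cite{C}]\label{th:cassels}
Let $K$ be a finitely generated field of characteristic zero and $S$ a finite
set of its non-zero elements. For infinitely many primes $p$ there is an
embedding $K\to\Q_p$ that takes $S$ into $\Z_p^\times$.
\end{theorem}

\begin{prop}\label{pr:series}
Let $M$ be a formula in $n$ variables such that every letter $y_i$ occurs in
$\mu(M)$. Then the stabilizer of $\mu(M)$ in $S_n$ is a $2$-group.
\end{prop}

\begin{proof}
Otherwise the stabilizer contains an element $\sigma$ of odd prime order. Let
$K\subset\R$ be the field generated by the exponents of $M$. The coefficients
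of $\mu(M)$ lie in $K$. By Theorem \ref{th:cassels}, for some $p$ there is an
embedding $\iota:K\to\Q_p$ that takes all the exponents into $\Z_p$.

Apply $\iota$ to the coefficients of $\mu(M)$. This operation commutes with
products and with $\sigma$. By (\ref{eq:binom}), it takes $u^\alpha$ to
$\iota(u)^{\iota(\alpha)}$. So $g=\iota(\mu(M))$ belongs to the group $E$
associated with the field $\iota(K)$, and $\sigma(g)=g$. Since $\iota$ is
injective, every letter occurs in $g$. This contradicts Theorem E, because
$\sigma$ moves some letter.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $d_0$ from Lemma \ref{le:uniform}, and let $M$ and $d$ be as in the first
statement. Suppose that $y_i$ does not occur in $\mu(M)$. Then replacing $x_i$
by $1$ in $M$ does not change the series, so $M_d$ does not depend on the
$i$-th variable by Lemma \ref{le:germs}. This is excluded. Hence the
stabilizer of $\mu(M)$ is a $2$-group by Proposition \ref{pr:series}. It
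contains $\Sym(M_d)$ by Lemma \ref{le:uniform}.

For the converse choose a chain $1=P_0<P_1<\ldots<P_m=P$ in which each group
has index two in the next, and elements $\tau_k\in P_{k+1}\setminus P_k$. Put
\begin{align*}
M^{(0)}&=(\cdots((x_1\sh_{1/2}x_2)\sh_{1/3}x_3)\cdots)\sh_{1/n}x_n,\\
M^{(k+1)}&=M^{(k)}\sh\tau_kM^{(k)} .
\end{align*}
All these formulas equal $(A_1\cdots A_n)^{1/n}$ on commuting matrices.
Suppose that the function $M^{(k)}$ is invariant under $P_k$. Then its orbit
under $P_{k+1}$ consists of $M^{(k)}$ and $\tau_kM^{(k)}$. Since
$A\sh B=B\sh A$, the function $M^{(k+1)}$ is invariant under $P_{k+1}$. Thus
$M=M^{(m)}$ satisfies $P\leq\Sym(M_d)$ for all $d$. For large $d$ the group
$\Sym(M_d)$ is a $2$-group, so it equals $P$.
\end{proof}

\section{Actions on convex hulls}\label{sec:cat}

In this section we prove Theorem D. The implication $2\Rightarrow1$ is
trivial, and $1\Rightarrow3$ is the observation on midpoints made after
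Theorem A. For $3\Rightarrow2$ we associate a bounded CAT(0) space $Y(X)$ with
every non-empty set $X$. It is a convex subset of an $L^2$-space of maps into
CAT(0) spaces, which is a standard construction \cite{Stu}.

Equip $\PP_d$ with the metric
$$\delta_d(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|_2 ,$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This is a CAT(0) space, and
\begin{equation}\label{eq:geod}
\delta_d(A\sh_sB,\,A\sh_tB)=|s-t|\,\delta_d(A,B)\qquad(0\leq s,t\leq1),
\end{equation}
see \cite[Chapter 6]{Bh} or \cite[II.10]{BH}. Let $U_d$ be the open ball of
radius $1$ about $I$. Balls in a CAT(0) space are convex, so $U_d$ is closed
under $\sh_t$ for $0\leq t\leq1$. It is a bounded open subset of the vector
space of symmetric matrices. Let $\nu_d$ be the Lebesgue measure on $U_d$,
normalized to have total mass $1$.

\begin{definition}
A {\em convex term} over $X$ is a formula obtained from the variables $x\in X$
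by finitely many operations $\sh_t$ with $0\leq t\leq1$. Two convex terms are
{\em equivalent} if they define the same function $U_d^X\to U_d$ for every
$d$. The set of equivalence classes is denoted by $Y(X)$.
\end{definition}

For $M,M'\in Y(X)$ choose a finite set $S\subset X$ that contains the
variables of terms representing them, and put
$$\Delta(M,M')^2=\sum_{d\geq1}2^{-d}\int_{U_d^S}
\delta_d\big(M(\mathbf A),M'(\mathbf A)\big)^2\,d\nu_d^S(\mathbf A).$$
The value does not depend on these choices.

\begin{lemma}\label{le:cat}
The function $\Delta$ is a metric, and $(Y(X),\Delta)$ is a CAT(0) space of
diameter at most $2$. Permutations of $X$ act on it by isometries.
\end{lemma}

\begin{proof}
The integrands are at most $4$, so $\Delta\leq2$. The triangle inequality
follows from Minkowski's inequality. Convex terms are continuous and $\nu_d$
is positive on non-empty open sets, so $\Delta(M,M')=0$ only if $M=M'$.

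By (\ref{eq:geod}), the path $t\mapsto M\sh_tM'$ is a geodesic from $M$ to
$M'$ in $Y(X)$, with midpoint $M\sh M'$. Inequality (\ref{eq:CN}) is linear in
the squares of the distances. Integrating it and summing over $d$, we get
(\ref{eq:CN}) in $Y(X)$ for this midpoint. The last statement holds because
all variables have the same distribution.
\end{proof}

By Lemma \ref{le:germs}, equivalent terms have the same series. So each
$M\in Y(X)$ has a series $\mu(M)$ in letters $y_x$, $x\in X$. Let $S(M)$ be
the set of those $x$ for which $y_x$ occurs in $\mu(M)$. This set is finite.
It is non-empty, because
$$\mu_1(M\sh_tM')=(1-t)\mu_1(M)+t\mu_1(M'),$$
so that the coefficients of the linear part of any convex term add up to $1$.

\begin{proof}[Proof of Theorem D]
Assume condition 3. Let $X$ be the disjoint union of the $G$-sets $G/L$ with
$L\in\mathcal F$. The subgroups that fix a point of $X$ are exactly the
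members of $\mathcal F$. By Lemma \ref{le:cat}, $G$ acts on the bounded CAT(0)
space $Y(X)$. Each member of $\mathcal F$ fixes a variable, and hence a point
of $Y(X)$.

Conversely, let $L\leq G$ fix $M\in Y(X)$. Then $L$ fixes $\mu(M)$ and
permutes the finite non-empty set $S=S(M)$. Let $L_0$ be the kernel of the
action of $L$ on $S$. It fixes a point of $X$, so $L_0\in\mathcal F$.

In a term representing $M$ replace all variables outside $S$ by $1$. We get a
formula in the variables $S$ with the same series, and every letter $y_x$,
$x\in S$, occurs in this series. The group $L/L_0$ acts faithfully on $S$ and
fixes the series. By Proposition \ref{pr:series} it is a finite $2$-group.
Hence there is a chain $L_0<L_1<\ldots<L_m=L$ in which each group has index
two in the next. By condition 3, $L\in\mathcal F$.
\end{proof}

For $G=X=\Z/3\Z$ the space $Y(X)$ is the convex hull of three points, and $G$
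acts on it freely. Thus the barycenter and the circumcenter of these points,
taken in the completion of $Y(X)$, do not belong to their convex hull. We end
with the corresponding statement for operators. It shows that allowing the
weights to depend on the data does not help.

\begin{cor}
There are positive invertible operators $A,B,C$ on a separable Hilbert space
with the following property. Let $\Lambda$ be any function of three positive
invertible operators that is invariant under cyclic permutations and is
computed block by block on block diagonal operators. Then $\Lambda(A,B,C)$
cannot be obtained from $A,B,C$ by finitely many operations $\sh_t$.
\end{cor}

\begin{proof}
For each $d$ choose a countable dense set of triples in
$\{W\in\PP_d:\frac12I<W<2I\}^3$ that is invariant under cyclic permutations.
Let $(A,B,C)$ be the direct sum of all these triples.

Suppose that $\Lambda(A,B,C)=M(A,B,C)$, where $M$ is a composition of
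operations $\sh_t$. Then $M$ agrees with $\Lambda$ on every chosen triple. By
continuity, $M_d$ is invariant under cyclic permutations for every $d$. By
Lemma \ref{le:germs}, so is $\mu(M)$. The coefficients of $\mu_1(M)$ add up to
$1$, so each of them equals $1/3$, and all three letters occur in $\mu(M)$.
This contradicts Proposition \ref{pr:series}.
\end{proof}

\end{document}
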